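# Classification of light cone fields in AdS spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** All irreducible unitary solutions of the equations that define free light cone fields in $AdS_d$, $d\ge5$, are found. Bosonic and fermionic fields of any symmetry type, with finitely or infinitely many components, are given by one formula, and the list is proved to be complete. An explicit AdS/CFT map is constructed for all of them. For continuous-spin fields it establishes, at the level of representations, the conjectured duality with light-ray operators. We also show that for an infinite-component field the AdS algebra never integrates to a unitary group action on the light cone Hilbert space itself.

**Motivation.** Metsaev [1,2] found the light cone form of massless totally symmetric fields in AdS spacetime and matched them, generator by generator, with boundary conformal operators. He later showed [3] that for any spin the construction is encoded in a nonlinear algebra of spin operators. The same algebra governs his recent formulation in other parametrizations of AdS [4]. This leaves two problems.

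The first is to find all unitary representations of the spin algebra. Solutions are known for many finite-component fields [3,5]. Continuous-spin fields were found in [6], and the totally symmetric bosonic ones were classified in [7,9]. Arbitrary Young diagrams were treated in [8], for imaginary values of the two continuous labels. For $d=5$ the algebra had appeared as a finite W-algebra in [10], where its finite-dimensional representations were studied. To our knowledge, a list has been proved complete only in $AdS_4$ [9], where the transverse rotations are abelian. Statement 1 below solves the problem for every $d\ge5$, with no ansatz for the field content. The strategy is modelled on Harish-Chandra's subquotient theorem [11] and on the classification of representations of the Lorentz group [12].

The second problem is holography. Its light cone form for finite-component fields was developed in [1,2,5]. In [7] it was conjectured that the continuous-spin field with imaginary labels is dual to a light-ray operator, and boundary duals were also expected for the other series. Statement 2 constructs the map for all fields in our list. Statement 3 shows that a continuous-spin field accounts for only a part of the boundary representation.

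**Light cone dynamics and the spin algebra.** We use the conventions of [1,3] and put
$$N=d-2\ge3,\qquad \rho=\tfrac{N-1}{2},\qquad r=[\tfrac N2],\qquad \nu=[\tfrac{N-1}{2}].$$
The metric is $z^{-2}(2dx^+dx^-+dx^Idx^I)$, where $x^I=(x^i,z)$ has $N$ components. The AdS algebra is
$$[D,P^a]=-P^a,\qquad [D,K^a]=K^a,\qquad [P^a,K^b]=\eta^{ab}D-J^{ab},$$
$$[P^a,J^{bc}]=\eta^{ab}P^c-\eta^{ac}P^b,\qquad [J^{ab},J^{ce}]=\eta^{bc}J^{ae}+3\text{ terms},\tag{1}$$
with $K^a$ transforming under $J^{bc}$ like $P^a$, and $a=+,-,i$.

The spin algebra $W$ is generated by $so(N)$ generators $M^{IJ}$, normalized like $J^{ab}$, a vector $B^I$ and a central element $C_2$. Its relations are
$$[M^{IJ},B^K]=\delta^{JK}B^I-\delta^{IK}B^J,$$
$$[B^I,B^J]=\Big(C_2-c+\frac{N^2-N+2}{2}\Big)M^{IJ}-(M^3)^{[IJ]}.\tag{2}$$
Here $c=-\frac12M^{IJ}M^{IJ}$, and $(M^3)^{[IJ]}$ is the antisymmetric part of $M^{IK}M^{KL}M^{LJ}$.

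A field takes values in a $W$-module $V$ and obeys $(\partial^2-A/z^2)\phi=0$, where
$$A=C_2-c+M^{zi}M^{zi}+2B^z+\tfrac14N(N+2).\tag{3}$$
At $x^+=0$, with $\partial^+=i\beta$, the following operators generate a representation of (1) [3]:
$$P^+=i\beta,\qquad J^{+i}=-i\beta x^i,\qquad K^+=-\tfrac i2\beta x^Ix^I,\qquad P^i=\partial^i,$$
$$J^{+-}=\beta\partial_\beta+1,\qquad D=x^I\partial^I-\beta\partial_\beta+\tfrac N2-1,\qquad J^{ij}=x^i\partial^j-x^j\partial^i+M^{ij},$$
$$P^-=\frac{i}{2\beta}\Big(\partial^I\partial^I-\frac{A}{z^2}\Big),\qquad K^i=-\tfrac12x^Jx^J\partial^i+x^iD+M^{iJ}x^J.\tag{4}$$
Fermions are brought to the same form by rescaling the field with $\beta^{1/2}$. The operators act on $\mathcal D(V)=C_c^\infty(\beta>0,\,x^i,\,z>0)\otimes V$.

All modules are understood to be algebraic direct sums of finite-dimensional $so(N)$ representations. Multiplicities may be arbitrary. A module is *irreducible* if it has no proper nonzero invariant subspace. It is *unitary* ("classically unitary" in [7,9]) if it has a positive scalar product with $M^\dagger=-M$, $B^\dagger=B$ and real $C_2$. In that case $\mathcal H(V)$ denotes the completion of $\mathcal D(V)$ with squared norm $\int\beta\,d\beta\,d^Nx\,|\phi|^2$.

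Let $[\lambda]$ be the $so(N)$ representation with highest weight $(\lambda_1,\dots,\lambda_r)$, and put $l_m=\lambda_m+\frac N2-m$. A vector operator $Y^I$ is a sum of components $Y^I_\alpha$ which shift $\lambda$ to $\lambda+\alpha$. Here $\alpha=\pm e_m$, and for odd $N$ also $\alpha=0$. Define the derivation $TX=\frac12[c,X]$. Acting on $[\lambda]$,
$$TY^I_\alpha=y_\alpha Y^I_\alpha,\qquad y_{\pm e_m}=\tfrac12\pm l_m,\qquad y_0=0.\tag{5}$$
The reverse step, from $\lambda+\alpha$ to $\lambda$, has eigenvalue $-y_\alpha$.

**Classification of fields.** Take an $so(N-1)$ weight $\mu_1\ge\dots\ge\mu_\nu\ge0$, whose entries are all integers or all half-integers. Let $E_\mu$ be the space of finite sums of harmonics on $S^{N-1}$ with values in the homogeneous bundle with fibre $[\mu]$. By Frobenius reciprocity, $E_\mu$ is the sum, with multiplicity one, of the $[\lambda]$ with $\lambda_m-\mu_1\in\mathbb Z$ and
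$$\begin{aligned}&\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_\nu\ge\mu_\nu&&(N\text{ odd}),\\ &\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_\nu\ge\mu_\nu\ge|\lambda_{\nu+1}|&&(N\text{ even}).\end{aligned}$$
Call this set of weights $\Gamma_\mu$. Multiplication by the unit vector $n^I$ is a hermitian vector operator on $E_\mu$.

Join neighbours $\lambda$ and $\lambda+e_m$ in $\Gamma_\mu$ by a *link* with *label* $y=l_m+\frac12$. Given complex numbers $p$ and $q$, put
$$F(y)=(y^2-p^2)(y^2-q^2)$$
and delete the links on which $F$ vanishes. Let $\Omega$ be a connected component of what remains, containing a weight with $\lambda_m=\mu_m$ for all $m\le\nu$.

**Statement 1.** *Suppose that*

*(a) $F$ has real coefficients;*

*(b) $F(y)>0$ on every link of $\Omega$;*

*(c) $pq$ is real if $N$ is odd and $\mu_\nu>0$.*

*Then $V=\bigoplus_{\lambda\in\Omega}[\lambda]\subset E_\mu$ is an irreducible unitary module, with*
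$$B^I=\sum_{\alpha\ne0}\sqrt{F(y_\alpha)}\;n^I_\alpha+pq\,n^I_0,\tag{6}$$
$$C_2=p^2+q^2-\frac{N^2+1}{2}+\sum_{m=1}^\nu\mu_m(\mu_m+N-1-2m).\tag{7}$$
*Every irreducible unitary module is of this form. Two of them are isomorphic if and only if they have the same $\mu$, $F$ and $\Omega$, and also the same $pq$ when $N$ is odd and $\mu_\nu>0$.*

Before the proof we describe what the list contains.

i) Conditions (a) and (b) are easily solved. Either $p^2$ and $q^2$ are non-real and conjugate, in which case $\Omega=\Gamma_\mu$, or both are real and no squared label of $\Omega$ lies between them.

ii) The field has finitely many components exactly when a link in the first row is deleted, say $q=h_1+\rho$ with $h_1=\max_\Omega\lambda_1$. Then (b) says that $p^2$ exceeds every squared label of $\Omega$. If the other rows are uncut, $V$ has the content of the $so(N+1)$ weight $h=(h_1,\mu_1,\dots,\mu_\nu)$. For $h_1=\dots=h_m>h_{m+1}$ the largest label is $h_1+\rho-m$. With $E_0=\frac{d-1}2+|p|$ we recover the known bound $E_0>h_1+d-2-m$ for massive fields [3]. The massless fields of [1] correspond to $\mu=(s,0,\dots,0)$, $q=s+\rho$, $p=\rho-1$ and $\Omega=\{(s,0,\dots,0)\}$.

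iii) All other entries are continuous-spin fields. They exist for every $\mu$ with conjugate, imaginary or suitable real labels, and their lower rows may be cut. For example, in $AdS_6$ the choice $\mu_1=s\ge\frac12$, $q=s-\frac12$ gives a chiral field with weights $(\lambda_1,s)$, $\lambda_1\ge s$. It is unitary exactly for $p^2<(s+\frac32)^2$.

**Central elements of the spin algebra.** The main tool of the proof is a polynomial whose coefficients are central in $W$. We obtain it by embedding $W$ in a simpler algebra.

For any vector operator the commutation relations give
$$TY^I=(M-\rho)^{IJ}Y^J=-Y^J(M-\rho)^{JI}.\tag{8}$$
Let $M^{IJ}$ and $L^I$ generate $so(N,1)$, with $[L^I,L^J]=M^{IJ}$, and let $p$ be a commuting variable. Then (2) is solved by
$$B^I=(p+T)L^I,\qquad C_2=p^2+c+L^IL^I-\tfrac14(N+1)^2.\tag{9}$$
Up to signs this is formula (3.28) of [8]. For $d=5$ it is the Miura realization of [10]. To check it, note that $[B^I,B^J]$ has no term linear in $p$, because $T[L^I,L^J]=0$. At $p=\rho$ we have $B^I=M^{IK}L^K$, and direct commutation gives
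$$[B^I,B^J]=\big(L^KL^K+\tfrac12(N-1)(N-2)\big)M^{IJ}-(M^3)^{[IJ]}.$$
Adding $(p^2-\rho^2)M^{IJ}$ produces (2).

*The homomorphism $W\to U(so(N,1))[p]$ defined by (9) is injective.* Assign degree 1 to $M,L,p$ and degree 2 to $B,C_2$. Commutators lower the degree, so ordered monomials in $M,B,C_2$ span $W$. The leading symbols of the images of these generators are
$$M,\qquad (p+M)L,\qquad p^2+c+L^2.$$
Their Jacobian with respect to $(M,L,p)$ equals $2p\det(p+M)$ at $L=0$. The symbols are therefore algebraically independent, and the ordered monomials have linearly independent images.

We shall use the following fact [14]. The $SO(N)$-invariant polynomials on $so(N+1)$ are generated by the invariant polynomials of $so(N+1)$ and those of $so(N)$. Consequently the centralizer of $so(N)$ in $U(so(N+1))$ is generated by the two centres.

For a vector operator $Y$ define the series
$$R_Y(u)=\sum_{j\ge0}u^{-j-1}\,Y^I\,T^jY^I.$$
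On $[\lambda]$ it equals
$$R_Y(u)=\sum_\alpha\frac{Y^I_{-\alpha}Y^I_\alpha}{u-y_\alpha}.\tag{10}$$
Define also
$$Q(u)=\prod_{m=1}^r\big((u-\tfrac12)^2-l_m^2\big)\times\begin{cases}(u-\frac12)^{-1},&N\text{ even},\\ u,&N\text{ odd}.\end{cases}\tag{11}$$
Its coefficients are symmetric in the $l_m^2$, so they are Casimir operators of $so(N)$.

In $U(so(N,1))$ one has
$$Q(u)\big(u+\rho-R_L(u)\big)=\prod_{m=1}^{\nu+1}(u^2-\hat l_m^{\,2}).\tag{12}$$
The right side is the central element given by $\hat l_m=h_m+\frac{N+1}2-m$ on the finite-dimensional representation $[h]$. This is a form of the classical formulas for reduced matrix elements [15], and we include a derivation.

By [14], the coefficients on both sides are polynomials in $h$ and $\lambda$. It suffices to consider $[\lambda]\subset[h]$ with all entries of $\lambda$ and $h$ far from each other and from zero. Then the $y_\alpha$ are distinct, and by the Gelfand–Tsetlin formulas none of the $N$ residues in (10) vanishes. Thus $S(u)=u+\rho-R_L(u)$ has $N$ simple poles and $N+1$ zeros.

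By (8), $S(u)$ is the Schur complement of the upper left block in $u+\rho-\hat M$, where
$$\hat M=\begin{pmatrix}M&-iL\\ iL&0\end{pmatrix}.$$
Hence $S(u)^{-1}$ is the corner entry of $(u+\rho-\hat M)^{-1}$. On $\mathbb C^{N+1}\otimes[h]$ the matrix $\hat M$ is a linear function of the quadratic Casimir operator of the tensor product. It is diagonalizable, with eigenvalues $\rho\pm\hat l_m$ and, for even $N$, $\rho+\frac12$. The zeros of $S$ are therefore simple and lie among $\pm\hat l_m$ and, for even $N$, $\frac12$. There are exactly $N+1$ such numbers, and $S(u)\sim u$ at infinity. This proves (12).

Now define in $W$
$$Z(u)=Q(u)\Big[(u+\rho)\big(u^2-C_2+c-\tfrac14(N+1)^2\big)+c+R_B(u)\Big].\tag{13}$$
We compute its image under (9). Using (8) and $L^I\,TL^I=\rho L^IL^I-c$, we find
$$R_B(u)=L^I\,\frac{p^2-T^2}{u-T}\,L^I=(p^2-u^2)R_L(u)+(u+\rho)L^IL^I-c.$$
The bracket in (13) becomes $(u^2-p^2)S(u)$, so
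$$Z(u)\ \longmapsto\ (u^2-p^2)\prod_{m=1}^{\nu+1}(u^2-\hat l_m^{\,2}).\tag{14}$$
By injectivity, *$Z(u)$ is an even monic polynomial of degree $2\nu+4$ with coefficients central in $W$.* Its subleading coefficient is $-C_2$ plus a constant.

For odd $N$ there is one more central element. Put
$$\epsilon^I=\varepsilon^{IJ_1K_1\dots J_rK_r}M^{J_1K_1}\cdots M^{J_rK_r},\qquad \mathrm{Pf}=\epsilon^IB^I.$$
Since $\epsilon^I\,TL^I=T(\epsilon^IL^I)=0$, the image of $\mathrm{Pf}$ is $p\,\epsilon^IL^I$. Here $\epsilon^IL^I$ is proportional to the Pfaffian Casimir operator of $so(N,1)$, whose eigenvalue is proportional to $\prod_m\hat l_m$. Thus $\mathrm{Pf}$ is central, and $\mathrm{Pf}^2$ is a fixed multiple of $Z(0)$. For even $N$ we set $\mathrm{Pf}=0$.

Finally, *the $so(N)$-invariant part of $W$ is generated by $Z(u)$, $\mathrm{Pf}$ and the Casimir operators of $so(N)$.* Indeed, the pair $(M,B)$ transforms under $SO(N)$ like an element of $so(N+1)$. By [14], the leading symbol of an invariant is a polynomial in $C_2$, the invariants of $M$, the products $BM^jB$ and $\mathrm{Pf}$. By induction on the degree, the invariants are generated by $C_2$, the Casimir operators of $so(N)$, the coefficients of $R_B(u)$ and $\mathrm{Pf}$. Equation (13) expresses $R_B$ through $Z$ and the Casimir operators.

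**Proof of the classification.** There are four steps.

*1. Multiplicity one and uniqueness.* Let $V$ be irreducible, not necessarily unitary, and let it contain $[\lambda]$. It has countable dimension, so by Schur's lemma $Z$ and $\mathrm{Pf}$ act by numbers. By the preceding paragraph, each invariant element of $W$ acts on all copies of $[\lambda]$ by a number $\chi$ which depends only on $Z$, $\mathrm{Pf}$ and $\lambda$.

Take $so(N)$-maps $\iota:[\lambda]\to V$ and $\varpi:V\to[\lambda]$. For $X\in W$, with average $\bar X$ over $Spin(N)$,
$$\mathrm{tr}(\varpi X\iota)=\mathrm{tr}(\varpi\bar X\iota)=\chi(\bar X)\,\mathrm{tr}(\varpi\iota).$$
We may multiply $X$ on the right by elements of $U(so(N))$, which act on $[\lambda]$ as arbitrary matrices. It follows that
$$\varpi X\iota=(\varpi\iota)\,f(X),$$
where $\varpi\iota$ is a number and the matrix $f(X)$ depends only on $\chi$.

If $[\lambda]$ occurred twice, we could choose nonzero $\iota$ and $\varpi$ with $\varpi\iota=0$. Then $\varpi$ would vanish on $W\iota[\lambda]=V$, a contradiction. So $[\lambda]$ occurs once.

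For a nonzero $v\in[\lambda]\subset V$, irreducibility shows that $Xv=0$ if and only if $f(X'X)v=0$ for all $X'\in W$. Thus $\chi$ determines the annihilator of $v$, and with it the module $V=Wv$. An irreducible module is therefore determined by $Z$, $\mathrm{Pf}$ and any one of its weights $\lambda$.

*2. Standard modules.* The operators $L^I=(q+T)n^I$ on $E_\mu$ form the principal series of $Spin(N,1)$ in the compact picture [16]. Its parameters $\hat l_m$ are, up to signs,
$$q,\ t_1,\dots,t_\nu,\qquad t_m=\mu_m+\rho-m.$$
By (9) and (14), $E_\mu$ is a $W$-module with $C_2$ as in (7) and
$$B^I_\alpha=(p+y_\alpha)(q+y_\alpha)\,n^I_\alpha,\qquad Z(u)=F(u)\prod_{m=1}^\nu(u^2-t_m^2).\tag{15}$$

Comparing the coefficients of $q^2$ in (12) gives
$$R_n(u)=\frac{1}{Q(u)}\prod_{m=1}^\nu(u^2-t_m^2).$$
No link of $\Gamma_\mu$ has label $\pm t_m$. Hence the residue $\xi_\alpha=n^I_{-\alpha}n^I_\alpha\ge0$ is nonzero on every link. (When $l_r=0$ two poles merge. One then evaluates at the other end of the link and uses $n_\alpha^{I\dagger}=n^I_{-\alpha}$.) The pole at $u=0$ shows in the same way that, for odd $N$, $\xi_0>0$ if $\mu_\nu>0$ and $n_0^I=0$ if $\mu_\nu=0$.

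By (15), $B$ crosses a link in both directions if $F(y)\ne0$. If $F(y)=0$, then at least one direction is blocked, and the same direction is blocked on all parallel links with that label. These links form a wall across $\Gamma_\mu$, which is a product of intervals. The irreducible subquotients of $E_\mu$ are therefore exactly the connected components left after the deletion of such links.

*3. Completeness.* Let $V$ be irreducible. Choose a weight $\lambda$ of $V$ for which $\lambda_1+\dots+\lambda_\nu$ is minimal, and put $\mu_m=\lambda_m$ for $m\le\nu$. Then $\lambda\in\Gamma_\mu$ and $y_{-e_m}=-t_m$.

The weights $\lambda-e_m$, $m\le\nu$, do not occur in $V$. So on $[\lambda]$ the function $R_B(u)$ is regular at $u=-t_m$, while $Q(-t_m)=0$. Equation (13) gives $Z(-t_m)=0$. The point $-t_m$ coincides with another $y_\alpha$ only when $N$ is odd and $t_m=0$. In that case $Q$ has a double zero and $R_B$ has at most a simple pole, so the conclusion is the same.

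The numbers $t_m^2$ are distinct and $Z$ is even. Hence $Z$ has the form (15) for some $p$ and $q$. The value of $\mathrm{Pf}^2$ is fixed by $Z$, and on $E_\mu$ the value of $\mathrm{Pf}$ is odd in $p$. We choose the sign of $p$ so that $\mathrm{Pf}$ agrees on $V$ and on $E_\mu$. By step 1, $V$ is isomorphic to the subquotient of $E_\mu$ supported on the component $\Omega$ containing $\lambda$.

*4. Unitarity.* If $V$ is unitary, (10) and (13) show that $Z$ is real, which is (a). For $\lambda,\lambda+\alpha\in\Omega$, (15) gives
$$0\le B^I_{-\alpha}B^I_\alpha=F(y_\alpha)\,\xi_\alpha.$$
For $\alpha\ne0$ this is (b), since $F$ does not vanish on links of $\Omega$. For $\alpha=0$ it is (c).

Conversely, assume (a)–(c). Rescale each $[\lambda]$ by a product $\prod_m\gamma_m(\lambda_m)$. Choose the factors recursively so that on each link of $\Omega$ the upward coefficient $(p+y)(q+y)$ becomes $\sqrt{F(y)}$. The downward coefficient then also becomes $\sqrt{F(y)}$. We obtain (6), which is hermitian.

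Finally, the module determines $\Omega$, then $\mu_m=\min_\Omega\lambda_m$, and then $F$ through (15). When $n_0^I\neq0$, the diagonal blocks of $B^I$ determine $pq$. Conversely, these data fix (6) and (7). Statement 1 is proved.

**Conformal operators in light cone variables.** Let $\Sigma^{ab}$ be a representation of the boundary Lorentz group $Spin(N,1)$. We allow a principal series or any of its subquotients, acting on smooth vectors. Label the boundary direction $x^{d-1}$ by the index $z$, and put $\Sigma^{IJ}=M^{IJ}$ and $\Sigma^{0I}=L^I$. Then
$$\Sigma^{+-}=L^z,\qquad \sqrt2\,\Sigma^{\pm i}=M^{zi}\pm L^i,\qquad [\Sigma^{+-},\Sigma^{\pm i}]=\pm\Sigma^{\pm i}.$$

Consider a primary operator $\mathcal O$ with values in $\Sigma$ and dimension $\Delta=\frac{d-1}2+p$. When $\Sigma$ is the principal series on $E_\mu$, it transforms as a light-ray operator [13], with transverse spin $\mu$ and continuous spin $J$ given by $(J+\rho)^2=q^2$.

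After expansion in plane waves $e^{ikx}$, the usual conformal generators [1] become
$$P^a=ik^a,\qquad J^{ab}=k^a\partial_k^b-k^b\partial_k^a+\Sigma^{ab},\qquad D=-k\cdot\partial_k+\Delta-N-1,$$
$$K^a=i\big(\tfrac12k^a\partial_k^2+D\,\partial_k^a+\Sigma^{ab}\partial_{k\,b}\big).\tag{16}$$
Write $\partial_-=\partial/\partial k^-$. Expanding $J^{+i}J^{+i}$, we obtain
$$-2ik^+K^+-J^{+i}J^{+i}=-k^2\partial_-^2-2\big(k^+(1-p-\Sigma^{+-})-k^i\Sigma^{+i}\big)\partial_--\Sigma^{+i}\Sigma^{+i}.$$

Parametrize the interior of the forward cone by
$$k^+=\beta,\qquad k^i=-\beta x^i,\qquad k^-=-\tfrac12\beta x^Ix^I,\qquad \beta>0,\ z>0.\tag{17}$$
Then $-k^2=\beta^2z^2$ and $\partial_-=-(\beta z)^{-1}\partial_z$. The generator $J^{ij}$ takes the same form as in (4), and
$$J^{+i}=-\partial^i+\Sigma^{+i},\qquad J^{+-}=\beta\partial_\beta-x^I\partial^I+\Sigma^{+-},\qquad D=-\beta\partial_\beta+p-\rho-1,$$
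$$-2i\beta K^+=J^{+i}J^{+i}+\partial_z^2+\frac{1-2p-2\Sigma^{+-}+2x^i\Sigma^{+i}}{z}\,\partial_z-\Sigma^{+i}\Sigma^{+i},$$
$$J^{-i}\big|_{x^j=0}=\tfrac12z^2\partial^i+\Sigma^{-i}.\tag{18}$$

**AdS/CFT correspondence.** In [1] the boundary operator is extracted from Bessel functions after $A$ is diagonalized. We use instead an element of the AdS group, which requires neither the spectrum of $A$ nor a boundary condition at $z=0$.

Let $\mathcal G$ be the universal cover of the connected AdS group, and put
$$w=\exp\tfrac\pi2(P^-+K^+),\qquad \omega(G)=wGw^{-1}.$$
This is essentially the conformal map $x^+\to-1/x^+$ used in [17]. By (1), $\omega$ fixes $P^+$ and $J^{ij}$, and acts as
$$P^-\leftrightarrow K^+,\qquad D\leftrightarrow-J^{+-},\qquad J^{+i}\to P^i,\qquad P^i\to-J^{+i},\qquad K^i\to-J^{-i}.\tag{19}$$
In the variables (17) define
$$(\Phi\phi)(k)=\beta^{\,p-\rho}z^{\,p-1/2}\,U\,\phi(\beta,x^i,z),\qquad U=e^{x^i\Sigma^{+i}}\big(z/\sqrt2\big)^{\Sigma^{+-}}.\tag{20}$$
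We write $G_{ads}$ for the realization (4) and $G_{cft}$ for (16).

**Statement 2.** *(a) Let the spin operators be given by (9) on the $so(N)$-finite vectors of $\Sigma$. Then, for every generator $G$,*
$$\Phi\,G_{ads}=\omega(G)_{cft}\,\Phi.\tag{21}$$
*Consequently every field of Statement 1 is, up to the inner automorphism $\omega$, a subquotient of the light-ray operator with labels $p,q,\mu$.*

*(b) Let $V$ be as in Statement 1, with $p$ and $q$ not both real. Then there are a unitary representation $\pi$ of $\mathcal G$, realized on boundary conformal operators, and an isometry $\mathcal U$ of $\mathcal H(V)$ into its space, such that $\mathcal U\,G_{ads}=\pi(G)\,\mathcal U$ on $\mathcal D(V)$.*

We first prove (a). For $P^+$, $J^{+i}$ and $K^+$, relation (21) is the substitution (17). For $J^{ij}$ it is rotational covariance. For $P^i$, $J^{+-}$ and $D$ it follows from the first line of (18) and
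$$\partial^iU=\Sigma^{+i}U,\qquad x^I\partial^IU=\Sigma^{+-}U.$$

Next consider $P^-$. Substituting (9) in (3) gives, as in [8],
$$A=\kappa^2-\tfrac14+2\Sigma^{+i}\Sigma^{+i},\qquad \kappa=p+\Sigma^{+-}.$$
Conjugation by $e^{x^i\Sigma^{+i}}$ turns the second line of (18) into
$$\partial^i\partial^i+\partial_z^2+\frac{1-2\kappa}{z}\,\partial_z-\Sigma^{+i}\Sigma^{+i}.$$
The remaining factors in (20) replace $\partial_z$ by $\partial_z+(\kappa-\frac12)/z$, and $\Sigma^{+i}$ by $\sqrt2\,\Sigma^{+i}/z$. The result is $\partial^I\partial^I-A/z^2$, as required by (4).

For $K^i$, the last line of (18) gives, at $x^j=0$,
$$-\Phi^{-1}J^{-i}_{cft}\Phi=-\tfrac12z^2\partial^i-\tfrac{z}{\sqrt2}(\Sigma^{+i}+\Sigma^{-i})=-\tfrac12z^2\partial^i+zM^{iz}.$$
This agrees with $K^i_{ads}$ at $x^j=0$. The difference of the two operators commutes with $\partial^j$, because $[P^j,K^i]$ involves only generators already matched. So it vanishes everywhere.

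The generators considered generate the whole algebra, which proves (21). The assertion about subquotients follows from step 3 above.

For (b), it is enough to show that $\Phi$ maps $\mathcal D(V)$ isometrically into the smooth vectors of a unitary representation $\pi$ with generators (16). We can then take $\mathcal U=\pi(w)^{-1}\Phi$. From (17),
$$d^{N+1}k\;\big|\beta^{\,p-\rho}z^{\,p-1/2}\big|^2=(\beta z)^{2\,\mathrm{Re}\,p}\,\beta\,d\beta\,d^Nx.\tag{22}$$
In position space $\Phi\phi$ is a Schwartz function, and the transition functions of the conformal bundle have at most power growth. Its extension by zero from the Poincaré patch to the boundary cylinder $\mathbb R\times S^N$ is therefore a smooth section. Since $F$ is real, there are two cases.

*Case 1: $p^2$ and $q^2$ are real, with $p^2<0$ after a possible exchange.* The deleted links are those with $y^2=q^2$, so $\Omega$ supports an irreducible subquotient $\Sigma$ of the Lorentz principal series. Condition (b) of Statement 1 gives $y^2>q^2$ on its links. Condition (c) makes $q$ imaginary whenever $n^I_0\ne0$. A rescaling as in step 4 brings the boosts to the antihermitian form
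$$L^I=i\sum_{\alpha\ne0}\sqrt{y_\alpha^2-q^2}\;n^I_\alpha+q\,n_0^I.$$
By Harish-Chandra's theorem on irreducible unitary admissible modules [11], $\Sigma$ is a unitary group representation. Formula (9) turns it into $V$, with hermitian $B^I$.

Since $\mathrm{Re}\,\Delta=\frac{d-1}2$, the square-integrable sections on the cylinder form a unitarily induced representation $\pi$. Plancherel's formula and (22) show that $\Phi$ is an isometry, up to an overall constant. This case contains the field for which the conjecture of [7] was made.

*Case 2: $p^2$ and $q^2$ are non-real and conjugate.* Choose $q=-p^*$ and $\mathrm{Re}\,p>0$. If the other sign of $pq$ is needed, replace $n^I$ by $-n^I$. Now $V=E_\mu$, and the operator $B^I$ in (15) is already hermitian.

The operator $\mathcal O(x,n)$ depends on a point and on the null direction $\zeta$, $\zeta^0=1$, associated with $n$. We regard it, by induction in stages, as a family of functions on light rays. The reductive part of the stabilizer of a ray is $\widetilde{SL}(2,\mathbb R)\times\mathbb R\times Spin(N-1)$.

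At the point $n$, the boost along $n$ acts as $q+\rho$. So along the ray $\mathcal O$ is a density of weight $\frac12(\Delta-q-\rho)=\frac12(1+p-q)$. Since $p-q>0$, the positive-frequency densities, with squared norm $\int_0^\infty d\varepsilon\,\varepsilon^{\,q-p}|f(\varepsilon)|^2$, form a unitary discrete series representation of $\widetilde{SL}(2,\mathbb R)$.

The factor $\mathbb R$ acts with weight $\Delta+q+\rho=N+p+q$. Its real part $N$ is the value required for unitary induction, namely half the trace on the nilradical. Let $\pi$ be the representation unitarily induced from these data and $[\mu]$.

A ray that meets the Poincaré patch crosses it in a fundamental domain for the centre of $\widetilde{SL}(2,\mathbb R)$. Extend $\Phi\phi$ along the rays with the quasi-periodicity of the discrete series. This is a locally finite sum of translates of a smooth section, and the operation commutes with $\mathcal G$. Since $k$ lies inside the forward cone, the frequency $-k\cdot\zeta$ is positive on every ray. We thus obtain a smooth vector of $\pi$.

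Parametrize the rays by $n$ and by their position at $x^0=0$. Plancherel's formula gives, up to a constant,
$$\|\Phi\phi\|^2=\int d^{N+1}k\int dn\;|k\cdot\zeta|^{\,q-p}\,|\Phi\phi(k,n)|^2.$$
The inner integral is Lorentz invariant. The operator $U$ represents the Lorentz transformation from the rest frame $x^i=0$, $z=\sqrt2$ to the momentum $k$. In the rest frame the weight equals $(-k^2)^{-\mathrm{Re}\,p}=(\beta z)^{-2\,\mathrm{Re}\,p}$, which cancels the extra factor in (22). So $\Phi$ is again an isometry, and Statement 2 is proved.

**Positivity of energy.** It remains to ask whether the bulk Hilbert space carries a group representation by itself.

**Statement 3.** *Let $V$ be irreducible, unitary and infinite-dimensional. Then $A$ and the light cone Hamiltonian $iP^-$ are unbounded below. There is no unitary representation of $\mathcal G$ on $\mathcal H(V)$ whose generators extend (4). In particular, the image of $\mathcal U$ is not invariant under $\pi$.*

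Average (3) over an orthonormal basis of $[\lambda]$. By rotational invariance, $B^z$ averages to zero and $M^{zi}M^{zi}$ averages to $-2c/N$. Hence
$$\frac{\mathrm{tr}_{[\lambda]}A}{\dim[\lambda]}=C_2+\frac{N(N+2)}4-\frac{N+2}{N}\,c(\lambda).$$
By Statement 1, infinitely many different $\lambda$ occur, so the right side is unbounded below. Applying
$$iP^-=\frac1{2\beta}\Big(-\partial^I\partial^I+\frac A{z^2}\Big)$$
to a fixed test function times suitable unit vectors of $V$ gives arbitrarily negative expectation values.

Suppose that the group representation exists. The multiplication operator $iK^+=\frac12\beta x^Ix^I$ is essentially self-adjoint and non-negative on $\mathcal D(V)$. By (19), $w$ conjugates it into $iP^-$, which would then be non-negative. This contradiction proves Statement 3. Adding modes with $\beta<0$ does not help, because $w$ commutes with $P^+$ and so preserves the subspace $\beta>0$.

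**Conclusions.** Together with the $AdS_4$ result of [9], Statement 1 completes the classification of classically unitary free light cone fields in $AdS_d$ for all $d\ge4$. Each field has a boundary description through (21). When its labels are not both real, it embeds isometrically in a unitary boundary representation. As in [1], the correspondence concerns transformation laws.

Three questions are not settled here: (i) which continuous-spin fields with real $p$ and $q$ embed in unitary representations of the group; (ii) what bulk meaning, if any, belongs to the complement of the image of $\mathcal U$; (iii) how the map (20) extends to interaction vertices and correlation functions.
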